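# The immaculate Littlewood–Richardson rule from one column operation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg, Bergeron, Saliola, Serrano and Zabrocki proved that the product $\mathfrak S_\alpha\mathfrak S_\lambda$ of immaculate functions, for a composition $\alpha$ and a partition $\lambda$, is a positive sum over Yamanouchi immaculate tableaux. We give a short proof from the definitions, with no involution on tableaux. A telescoping column operation on a determinant yields two recursions, and each corresponds to deleting the top row of a tableau. The proof allows $\lambda$ to be a skew shape. It also gives the Jacobi–Trudi formula, the right Pieri rule, and the expansions of the complete and ribbon bases.

## 1. The theorem and previous work

Let $\mathsf{NSym}=\mathbb Q\langle H_1,H_2,\dots\rangle$, with $H_0=1$ and $H_r=0$ for $r<0$. Write $H_a=H_{a_1}\cdots H_{a_k}$. This algebra is paired with the quasisymmetric functions by $\langle H_\alpha,M_\beta\rangle=\delta_{\alpha\beta}$, where $M_\beta$ is the monomial basis. Let $F_{1^i}^\perp$ be the adjoint of multiplication by the elementary symmetric function $F_{1^i}=e_i$. The *immaculate functions* are defined in [1, 2] by

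$$
\mathbb B_m=\sum_{i\ge0}(-1)^iH_{m+i}F_{1^i}^\perp,\qquad
\mathfrak S_\alpha=\mathbb B_{\alpha_1}\cdots\mathbb B_{\alpha_k}(1).
$$

Since $\mathbb B_mf=H_mf+\sum_{i>0}H_{m+i}(\cdots)$, induction shows that for a composition $\alpha$, the element $\mathfrak S_\alpha$ is $H_\alpha$ plus lexicographically larger terms of the same degree. So these elements form a basis.

Draw compositions as left-justified rows, with the first row on top. If the diagram of $\beta$ contains that of $\alpha$, an *immaculate tableau* $T$ of shape $\beta/\alpha$ fills the cells of $\beta$ outside $\alpha$ with positive integers so that

- each row weakly increases from left to right;
- the entries in the first column of $\beta$ strictly increase downwards.

Put $\operatorname{sh}T=\beta$. The *reading word* of $T$ reads each row from right to left, starting with the top row. A word is *Yamanouchi* if, for all $j$, each prefix contains at least as many letters $j$ as letters $j+1$.

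The main product theorem announced in [1] is the following.

**Theorem 1** ([1]; [3, Theorem 7.3]). *For a composition $\alpha$ and a partition $\lambda$, the coefficient of $\mathfrak S_\beta$ in $\mathfrak S_\alpha\mathfrak S_\lambda$ is the number of immaculate tableaux of shape $\beta/\alpha$ whose reading word is Yamanouchi of content $\lambda$.*

(The shape is printed as $\alpha/\!/\beta$ in [1]. We use the conventions of [3], which agree with the worked example in [1].)

### Previous work

The proof in [3, §7] rests on two theorems of [2], the Jacobi–Trudi formula and the right Pieri rule. They express $\mathfrak S_\alpha\mathfrak S_\lambda$ as a signed sum over immaculate tableaux. The unwanted terms are then cancelled by a sign-reversing involution, which passes through an auxiliary tableau and must be shown to respect the first-column condition. Li [6] modified this involution to prove a left Pieri rule. Grinberg [5] obtained the cases $\lambda=(s)$ and $\lambda=(1^s)$ from determinantal identities, and asked whether the whole rule comes from such an identity. I know of no proof of the full theorem other than that of [3].

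### What is new

The proof below assumes neither the Pieri rule nor the Jacobi–Trudi formula, and it uses no theorem about Schur functions. No signed sum of tableaux occurs. The only operations on tableaux are deleting the top row and subtracting $1$ from every entry.

The induction works because we prove a stronger statement. For a matrix with noncommuting entries, put

$$
\det(a_{ij})=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,a_{1\sigma(1)}a_{2\sigma(2)}\cdots a_{n\sigma(n)}.
$$

Let $P_n$ be the set of weakly decreasing $n$-tuples of nonnegative integers. For $\lambda\in\mathbb Z^n$ and $\nu\in P_n$, let

$$
D_{\lambda/\nu}=\det\big(H_{\lambda_i-i-\nu_j+j}\big)_{1\le i,j\le n},
$$

which is $1$ if $n=0$. These are the skew immaculate functions of Allen and Mason [4].

For $\lambda,\nu\in P_n$, call a word in the letters $1,\dots,n$ a *$\lambda/\nu$-word* if the following walk stays in $P_n$ and ends at $\lambda$: start at $\nu$, and add $1$ to coordinate $j$ whenever the letter $j$ is read. Thus $\lambda/0$-words are the Yamanouchi words of content $\lambda$. Let $\mathcal T(\alpha,\lambda/\nu)$ be the set of immaculate tableaux, of all shapes $\beta/\alpha$, whose reading word is a $\lambda/\nu$-word.

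**Theorem 2.** *For every composition $\alpha$, possibly empty, and all $\lambda,\nu\in P_n$,*

$$
\mathfrak S_\alpha\,D_{\lambda/\nu}=\sum_{T\in\mathcal T(\alpha,\lambda/\nu)}\mathfrak S_{\operatorname{sh}T}.
$$

We do not assume $\nu\subseteq\lambda$. Theorem 1 will be the case $\nu=0$. I have not found Theorem 2 for general $\nu$ in the literature.

Some ingredients are familiar. Starting a Yamanouchi word at $\nu$ is the device in Zelevinsky's extension of the classical rule [8]; see also [7]. The column operation is the one in the classical determinantal proof of the branching rule for Schur polynomials. Formula (1) below restates the description of $F_{1^i}^\perp$ in [2, §2], and the case $n=1$ of (A) is an iterated form of [2, Lemma 3.4]. Everything we use is proved here.

## 2. The column operation

Let $t$ be a central variable. Define an algebra homomorphism $\phi:\mathsf{NSym}\to\mathsf{NSym}[t,t^{-1}]$ and a $\mathbb Q$-linear map $U:\mathsf{NSym}[t,t^{-1}]\to\mathsf{NSym}$ by

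$$
\phi(H_r)=H_r-tH_{r-1},\qquad U(t^rf)=H_rf\quad(f\in\mathsf{NSym}).
$$

Both formulas hold for all $r\in\mathbb Z$. Clearly $U(ug)=U(u)\,g$ for $g\in\mathsf{NSym}$. The definition of $\mathbb B_m$ can be rewritten as

$$
\mathbb B_mf=U\big(t^m\phi(f)\big).\tag{1}
$$

To see this, note that for quasisymmetric $G$ and $a\in\mathbb Z_{\ge0}^k$, the pairing $\langle H_a,G\rangle$ is the coefficient of $x^a$ in $G$. So for a composition $a$ with $k$ parts,

$$
\Big\langle\sum_i(-t)^iF_{1^i}^\perp H_a,\,G\Big\rangle
=[x^a]\,G\prod_j(1-tx_j)
=\sum_{\epsilon\in\{0,1\}^k}(-t)^{|\epsilon|}\langle H_{a-\epsilon},G\rangle
=\langle\phi(H_a),G\rangle .
$$

Hence $\phi=\sum_i(-t)^iF_{1^i}^\perp$, which gives (1).

Write $|\mu|$ for the sum of the entries of $\mu$, and $\bar\mu$ for $\mu$ with its first entry deleted. Write $\mu\succ\nu$ if

$$
\mu_1\ge\nu_1\ge\mu_2\ge\nu_2\ge\dots\ge\mu_n\ge\nu_n .
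$$

**Lemma.** *Let $n\ge1$, $\lambda\in\mathbb Z^n$ and $\nu\in P_n$. For $m\in\mathbb Z$ and $f\in\mathsf{NSym}$,*

$$
\mathbb B_m(f)\,D_{\lambda/\nu}=\sum_{\mu\succ\nu}\mathbb B_{m+|\mu|-|\nu|}\big(f\,D_{\lambda/\mu}\big).\tag{A}
$$

*If $\lambda_1\ge\nu_1$, then also*

$$
D_{\lambda/\nu}=\sum_{\mu\succ\nu,\ \mu_1=\lambda_1}\mathbb B_{|\mu|-|\nu|}\big(D_{\bar\lambda/\bar\mu}\big).\tag{B}
$$

*Proof.* Our determinant is $\mathbb Q[t,t^{-1}]$-linear in each column and vanishes when two columns are equal. So it is unchanged when we subtract a power of $t$ times one column from another.

Let $v(b)$ be the column $(H_{\lambda_i-i-b})_{i=1}^n$, and put $b_j=\nu_j-j$. The matrix of $D_{\lambda/\nu}$ has columns $v(b_1),\dots,v(b_n)$, and $\phi(v(b))=v(b)-t\,v(b+1)$.

For $j=n,n-1,\dots,2$ in turn, subtract $t^{b_{j-1}-b_j}$ times column $j-1$ from column $j$. By telescoping, column $j$ becomes

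$$
v(b_j)-t^{b_{j-1}-b_j}v(b_{j-1})
=\sum_{\mu_j=\nu_j}^{\nu_{j-1}}t^{\mu_j-\nu_j}\,\phi\big(v(\mu_j-j)\big).\tag{2}
$$

Column $1$ already equals the right side of (2) with $j=1$ and $\nu_0=\infty$, because $v(b)=0$ for large $b$. Expanding by linearity gives the finite sum

$$
D_{\lambda/\nu}=\sum_{\mu\succ\nu}t^{|\mu|-|\nu|}\,\phi(D_{\lambda/\mu}).
$$

Multiply on the left by $t^m\phi(f)$ and apply $U$. By (1), the result is (A).

For (B), replace the first row $(H_{\lambda_1-1-b_j})_j$ of the original matrix by $(t^{\lambda_1-1-b_j})_j$. The new determinant $D'$ satisfies $U(D')=D_{\lambda/\nu}$. The same column operations turn the new first row into $(t^{\lambda_1-\nu_1},0,\dots,0)$, while (2) still describes the other rows. Therefore

$$
D'=\sum_{\mu\succ\nu,\ \mu_1=\lambda_1}t^{|\mu|-|\nu|}\,\phi(D_{\bar\lambda/\bar\mu}).
$$

Applying $U$ gives (B). ∎

When $\nu=0$, the sum in (B) has one term, so $D_{\lambda/0}=\mathbb B_{\lambda_1}(D_{\bar\lambda/0})$. By induction we obtain the Jacobi–Trudi formula

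$$
D_{\lambda/0}=\mathfrak S_\lambda\qquad\text{for every composition }\lambda.\tag{3}
$$

## 3. Proof of Theorems 1 and 2

Let $\lambda,\nu\in P_n$. We use two observations.

**(a)** A weakly increasing row, possibly empty, is determined by its content, which we write as $\mu-\nu$. Reading the row from right to left moves the walk from $\nu$ to $\mu$. This part of the walk stays in $P_n$ if and only if $\mu\succ\nu$. Indeed, every $j$ is read before any $j-1$, so the condition is $\mu_j\le\nu_{j-1}$ for all $j\ge2$.

**(b)** If $\mu\in P_n$ and $\mu_1=\lambda_1$, then subtracting $1$ from every letter is a bijection from $\lambda/\mu$-words to $\bar\lambda/\bar\mu$-words. Indeed, no letter $1$ can occur. The inequality between the first two coordinates is automatic, since the second never exceeds $\lambda_2\le\lambda_1$.

We prove Theorem 2 by induction on $n+\ell(\alpha)$, where $\ell(\alpha)$ is the number of parts of $\alpha$. If $n=0$, both sides equal $\mathfrak S_\alpha$. Let $n\ge1$, and recall that $\mathbb B_r\mathfrak S_\beta=\mathfrak S_{(r,\beta)}$ by definition.

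**Case 1: $\alpha\ne\varnothing$.** The top row of a tableau has no entry in the first column, so the immaculate conditions do not relate it to the other rows. By (a), deleting it is a bijection

$$
\mathcal T(\alpha,\lambda/\nu)\longrightarrow\bigsqcup_{\mu\succ\nu}\mathcal T(\bar\alpha,\lambda/\mu).
$$

The deleted part of $\operatorname{sh}T$ is $\alpha_1+|\mu|-|\nu|$. By induction and (A),

$$
\sum_T\mathfrak S_{\operatorname{sh}T}
=\sum_{\mu\succ\nu}\mathbb B_{\alpha_1+|\mu|-|\nu|}\big(\mathfrak S_{\bar\alpha}D_{\lambda/\mu}\big)
=\mathfrak S_\alpha D_{\lambda/\nu}.
$$

**Case 2: $\alpha=\varnothing$ and $\lambda_1>\nu_1$.** Now every tableau contains a $1$. A filling with weakly increasing rows that contains a $1$ is immaculate exactly when all its $1$'s are in the top row and the remaining rows form an immaculate tableau. By (a) and (b), deleting the top row and subtracting $1$ from the remaining entries is therefore a bijection

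$$
\mathcal T(\varnothing,\lambda/\nu)\longrightarrow\bigsqcup_{\mu\succ\nu,\ \mu_1=\lambda_1}\mathcal T(\varnothing,\bar\lambda/\bar\mu).
$$

The deleted row has length $|\mu|-|\nu|>0$. By induction and (B),

$$
\sum_T\mathfrak S_{\operatorname{sh}T}
=\sum_{\mu\succ\nu,\ \mu_1=\lambda_1}\mathbb B_{|\mu|-|\nu|}\big(D_{\bar\lambda/\bar\mu}\big)
=D_{\lambda/\nu}.
$$

**Case 3: $\alpha=\varnothing$ and $\lambda_1\le\nu_1$.** Since $\lambda_i\le\nu_1$ for all $i$, the first column of the matrix is $(H_{\lambda_1-\nu_1},0,\dots,0)^{\mathsf T}$. If $\lambda_1<\nu_1$, the determinant is zero and there are no tableaux. If $\lambda_1=\nu_1$, then $D_{\lambda/\nu}=D_{\bar\lambda/\bar\nu}$, and the claim follows from (b) and induction.

This proves Theorem 2. Taking $\nu=0$ and using (3) proves Theorem 1. ∎

**Example.** Two applications of (A), omitting zero determinants, give

$$
\begin{aligned}
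\mathfrak S_{12}\mathfrak S_{21}={}&\mathbb B_1\mathbb B_2\,D_{21/00}
+(\mathbb B_1\mathbb B_3+\mathbb B_2\mathbb B_2)\,D_{21/10}
+(\mathbb B_1\mathbb B_4+\mathbb B_2\mathbb B_3+\mathbb B_3\mathbb B_2)\,D_{21/20}\\
&+\mathbb B_2\mathbb B_3\,D_{21/11}
+(\mathbb B_2\mathbb B_4+\mathbb B_3\mathbb B_3)\,D_{21/21}.
\end{aligned}
$$

By Cases 2 and 3, the five determinants are $\mathfrak S_{21}$, $\mathfrak S_{11}+\mathfrak S_2$, $\mathfrak S_1$, $\mathfrak S_1$ and $1$. The product is therefore

$$
\mathfrak S_{1221}+\mathfrak S_{1311}+\mathfrak S_{132}+\mathfrak S_{2211}+\mathfrak S_{222}+\mathfrak S_{141}+2\mathfrak S_{231}+\mathfrak S_{321}+\mathfrak S_{24}+\mathfrak S_{33},
$$

in agreement with [1].

## 4. The other expansions as consequences

The proof of the main theorem is complete. This section shows that the other theorems on immaculate functions stated in [1] also follow, apart from the Murnaghan–Nakayama rule, which we do not treat.

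**Right Pieri rule.** Take $\lambda=(s)$ in Theorem 1. All entries equal $1$, so the only restriction on the shape is that at most one new row is created. Hence $\mathfrak S_\alpha H_s=\sum\mathfrak S_\beta$, summed over compositions $\beta\supseteq\alpha$ with $|\beta|=|\alpha|+s$ and $\ell(\beta)\le\ell(\alpha)+1$.

**Complete functions.** Given a composition $\gamma$ with $n$ parts, define $\lambda,\nu\in P_n$ by

$$
\lambda-\nu=\gamma,\qquad \nu_n=0,\qquad \nu_{j-1}=\lambda_j\quad(2\le j\le n).
$$

The matrix is upper triangular, so $D_{\lambda/\nu}=H_\gamma$. Every word of content $\gamma$ is a $\lambda/\nu$-word. Theorem 2 with $\alpha=\varnothing$ gives

$$
H_\gamma=\sum_\beta K_{\beta,\gamma}\,\mathfrak S_\beta,\tag{4}
$$

where $K_{\beta,\gamma}$ counts immaculate tableaux of shape $\beta$ and content $\gamma$.

**Ribbons.** Use $\nu_{j-1}=\lambda_j-1$ instead. The $(i,j)$ entry of the matrix is then $H_{\gamma_i+\dots+\gamma_j}$ for $j\ge i$, is $1$ for $j=i-1$, and is $0$ otherwise. The permutations that contribute are products of cycles on consecutive intervals, and the interval $[p,q]$ contributes $(-1)^{q-p}H_{\gamma_p+\dots+\gamma_q}$. Thus

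$$
D_{\lambda/\nu}=\sum_{\delta\text{ coarsening }\gamma}(-1)^{\ell(\gamma)-\ell(\delta)}H_\delta=R_\gamma .
$$

For a word of content $\gamma$, the walk leaves $P_n$ exactly when, for some $j\ge2$, every $j$ is read before any $j-1$. So Theorem 2 counts the immaculate tableaux of content $\gamma$ in which, for each $j\ge2$, the lowest $j$ is strictly below the highest $j-1$.

Now standardize: renumber the entries $1,\dots,|\gamma|$, smaller entries first, taking equal entries from the bottom row upwards and from left to right in each row. Call $i$ a *descent* if $i+1$ lies in a strictly lower row than $i$. Standardization is a shape-preserving bijection from immaculate tableaux of content $\gamma$ to standard immaculate tableaux whose descents lie in

$$
S=\{\gamma_1,\ \gamma_1+\gamma_2,\ \dots,\ \gamma_1+\dots+\gamma_{n-1}\}.
$$

Its inverse replaces the $j$th block of $\gamma_j$ consecutive labels by $j$. This keeps the first column strict, since two labels $a<a'$ in that column force a descent in $[a,a')$. The condition in the previous paragraph says exactly that every element of $S$ is a descent. Therefore

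$$
R_\gamma=\sum_\beta L_{\beta,\gamma}\,\mathfrak S_\beta,\tag{5}
$$

where $L_{\beta,\gamma}$ counts standard immaculate tableaux of shape $\beta$ with descent set $S$. Only $\beta\ge_{\rm lex}\gamma$ occur in (4) and (5), since both $\mathfrak S_\gamma$ and $R_\gamma$ equal $H_\gamma$ plus lexicographically larger terms.

**The dual basis.** The bases dual to $H$ and $R$ are the monomial basis $M$ and the fundamental basis $F$. Transposing (4) and (5) gives

$$
\mathfrak S^*_\beta=\sum_\gamma K_{\beta,\gamma}M_\gamma=\sum_\gamma L_{\beta,\gamma}F_\gamma .
$$

**Schur functions.** By (3), the forgetful map $\chi:H_r\mapsto h_r$ sends $\mathfrak S_\alpha$ to $s_\alpha=\det(h_{\alpha_i-i+j})$. We finish by duality, as in [1]. For symmetric $g$, the pairing $\langle f,g\rangle$ equals the Hall product of $\chi(f)$ and $g$, as one checks for $f=H_\alpha$ and $g=m_\mu$. So the coefficient of $\mathfrak S^*_\alpha$ in $s_\lambda$ is the Hall product of $s_\alpha$ and $s_\lambda$.

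Sorting the rows of the determinant shows that $s_\alpha$ is zero or, up to the sign of the sorting permutation, a Schur function with $\ell(\alpha)$ positive parts. Hence, for a partition $\lambda$ with $k$ positive parts,

$$
s_\lambda=\sum_{\sigma}\operatorname{sgn}(\sigma)\,\mathfrak S^*_{(\lambda_{\sigma(1)}+1-\sigma(1),\ \dots,\ \lambda_{\sigma(k)}+k-\sigma(k))},
$$

summed over those $\sigma\in S_k$ for which all $k$ indices are positive.
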